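\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{palatino}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Regularized determinants for geometrically finite groups]{Regularized determinants of the Laplacian for geometrically finite groups with finite-dimensional representations}
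\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the regularized determinant of the Laplacian through the Selberg zeta-function for geometrically finite hyperbolic orbifolds of any dimension, of finite or infinite volume, with cusps of any rank, and for representations with non-expanding cusp monodromy. For Kleinian groups all constants are explicit, and the formula covers every finitely generated non-elementary group and every finite-dimensional representation for which the Euler product converges absolutely.
\end{abstract}
\maketitle

\section{Introduction}
On a compact hyperbolic Riemann surface, the regularized determinant of the Laplacian is the Selberg zeta-function times an explicit gamma factor. This was found by D'Hoker and Phong \cite{DP}, Sarnak \cite{Sar} and Voros \cite{Vor}, and extended to compact locally symmetric spaces of rank one by Bunke and Olbrich \cite{BO}. For non-unitary twists on compact spaces see \cite{Spi,JSS}.

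In the presence of cusps the heat operator need not have a trace. Efrat \cite{Efr} regularized the determinant of a finite-area surface by means of the trace formula, and M\"uller \cite{Mul} developed a theory of relative determinants. Teo \cite{Teo} treats orbifold surfaces. Park \cite{Park} and Pfaff \cite{Pfa} obtain determinant formulas in odd dimension and finite volume when the cusp groups consist of translations, and Fedosova \cite{Fed} studies the analytic torsion of finite-volume orbifolds.

Our starting point is the paper of Friedman \cite{Fri}. He evaluated M\"uller's determinant for a cofinite Kleinian group with one cusp and a unitary representation.

In infinite volume, Borthwick, Judge and Perry \cite{BJP} treat geometrically finite surfaces, and Doll and Pohl \cite{DoP} factor the zeta-function of an orbisurface with a unitary twist. In higher dimension, regularized traces and determinants have been studied on convex cocompact manifolds \cite{PP,Gui,Lee}. For cusps of non-maximal rank there are results on the resolvent \cite{GM} and on the renormalized volume \cite{GMR}, but we know of no determinant formula, even for three-manifolds.

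In this paper we remove from Friedman's theorem the assumptions of finite volume, one cusp, unitarity, and dimension three. Instead of quoting a trace formula, we evaluate the parabolic and elliptic terms with one integral identity (Lemma~\ref{lemKey}), an equidistribution argument in the cusp groups, and a Gauss--Bonnet formula for the fixed-point sets.

\subsection*{Main Results}
Let $\HH=\{(\xi,r)\mid \xi\in\RR^n,\ r>0\}$ be hyperbolic space of dimension $n+1\ge2$, with volume form $d\mu$. Let $\Gamma$ be a non-elementary, geometrically finite, discrete group of isometries, and put $X=\Gamma\backslash\HH$. Torsion and orientation-reversing elements are allowed. Let $\chi:\Gamma\to\GL(V)$ be a finite-dimensional representation with \emph{non-expanding cusp monodromy}: for parabolic $\gamma$, the eigenvalues of $\chi(\gamma)$ have modulus one. Let $K(P,P',t)$ be the heat kernel of the Laplacian $\Delta$ on $\chi$-automorphic functions.

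We regularize the trace by finite parts, as in \cite{Mel,Alb}. We use a function $\rho$ that vanishes on the conformal boundary and a height $h$ that tends to infinity in the cusps; both are specified in \S\ref{ssNot}. Put
\begin{equation}\label{eqTheta}
I(w,v,t)=\int_X\rho^wh^{-v}\tr K(P,P,t)\,d\mu(P),\qquad \theta(t)=\FP_{v=0}\FP_{w=0}I(w,v,t),
\end{equation}
where $\FP$ is the constant Laurent coefficient of the meromorphic continuation. For unitary $\chi$ and large $w,v$, the integral is the trace of $\rho^{w/2}h^{-v/2}e^{-t\Delta}\rho^{w/2}h^{-v/2}$. The same finite part of $\int_X\rho^wh^{-v}d\mu$ is the renormalized volume $\vol(X)$, which equals the volume when that is finite. We define
\begin{equation}\label{eqDet}
\log\det\left(\Delta-(\tfrac{n^2}4-s^2)\right)=\DD[\theta](s):=-\frac{\partial}{\partial u}\Big|_{u=0}\frac1{\Gamma(u)}\int_0^\infty t^{u-1}e^{t(n^2/4-s^2)}\theta(t)\,dt .
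\end{equation}

A cusp is \emph{irrational} if the rotational parts of its stabilizer form an infinite group. This requires $n\ge3$. For such cusps the continuation in $v$ can fail, and finitely many counterterms must be subtracted (Theorem~\ref{thmTrace}). The determinant is then defined only up to the exponential of an odd polynomial of degree at most $n$. In all other cases there is no ambiguity once $\rho$ and $h$ are fixed.

Let $Z(s,\Gamma,\chi)$ be the Selberg zeta-function (\S\ref{ssZeta}).

\begin{mainthm}\label{thmA}
For all large real $s$ (for $s>n/2$ if $\chi$ is unitary) the determinant exists, and
\[
\log\det\left(\Delta-(\tfrac{n^2}4-s^2)\right)=\log Z(s,\Gamma,\chi)+\log\BB_S(s)+\sum_{j\ge1}\Big(1+\frac13+\dots+\frac1{2j-1}\Big)\frac{t_{2j}s^{2j}}{(2j)!}+p(s).
\]
Here $S(x)=\sum_{j\ge0}a_je^{-jx/2}$ is the explicit rational function of $e^{-x/2}$ given by \eqref{eqS}, $t_i$ is the coefficient of $x^{-i}$ in its Laurent series at $0$, and $\BB_S(s)$ is the zeta-regularized product $\prod_j(s+j/2)^{a_j}$. The polynomial $p$ is odd, of degree at most $n+1$. For even $n$, its coefficient of $s^{n+1}$ is $-(4\pi)^{-(n+1)/2}\Gamma(-\frac{n+1}2)\dim V\vol(X)$.
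\end{mainthm}

The function $S$ depends only on the cusp groups, the elements of finite order, the Euler characteristics of their centralizers, and the character of $\chi$.

Now let $\Gamma\subset\PSL(2,\CC)$. For a cusp $c$, let $\Lambda_c$ be the group of translations in its stabilizer, and $\nu_c$ its index. Triangularizing $\chi|_{\Lambda_c}$ gives $\dim V$ unitary characters $\psi$; let $l_c$ of them be trivial. In rank two we normalize $\Lambda_c=\ZZ\oplus\ZZ\tau_c$ with $\I\tau_c>0$. If $\psi\ne1$, $\psi(1)=e^{2\pi ia}$ and $\psi(\tau_c)=e^{2\pi ib}$, let $g_\psi=g_{-a,b}(\tau_c)$ be the Siegel function \cite{Lang}.

For an elliptic $\gamma$, let $\phi_\gamma$ be its angle and $\nu_\gamma$ the order of the group of rotations in $\Gamma$ about its axis. Let $X_\gamma$ be the quotient of the axis by the centralizer of $\gamma$, and let $\vol(X_\gamma)$ be its renormalized length divided by $\nu_\gamma$. Let $\epsilon_0,\epsilon_1,\epsilon_2$ count the ends of $X_\gamma$ that run to the conformal boundary, to a rank-one cusp, and to a rank-two cusp. With $G$ the Barnes function and $\nu\phi\in2\pi\ZZ$, put
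\[
\mathcal G(s)=\frac{G(s+\frac12)G(s+\frac32)}{(2\pi)^s}e^{s^2-2\zeta'(-1)},\qquad
\Phi_\phi(s)=\frac12\log\frac\nu s-\sum_{j=0}^{\nu-1}\cos(j\phi)\log\Gamma\Big(\frac{s+j}\nu\Big).
\]

\begin{mainthm}\label{thmB}
For $\Gamma\subset\PSL(2,\CC)$ and $s$ as above, with $\eta(\tau)$ the Dedekind function,
\begin{align*}
\log\det\left(\Delta-(1-s^2)\right)={}&\log Z(s,\Gamma,\chi)-\frac{\dim V\vol(X)}{6\pi}s^3+\sum_{\operatorname{rank}c=1}\frac{l_c}{2\nu_c}\log\mathcal G(s)\\
&+\sum_{\operatorname{rank}c=2}\frac1{\nu_c}\bigg(l_c\log\frac{\sqrt{2\pi s}}{\Gamma(s+1)\,(2\I\tau_c\,|\eta(\tau_c)|^2)^s}-s\sum_{\psi\ne1}\log|g_\psi|\bigg)\\
&+\sum_{\{\gamma\}\ \mathrm{elliptic}}\frac{\tr\chi(\gamma)}{4\sin^2(\phi_\gamma/2)}\bigg(s\vol(X_\gamma)+\frac{(\epsilon_1+\epsilon_2-\epsilon_0)\Phi_{\phi_\gamma}(s)-\epsilon_1\Phi_\pi(2s)}{\nu_\gamma}\bigg).
\end{align*}
\end{mainthm}

\begin{cor*}
Let $\Gamma\subset\PSL(2,\CC)$ be cofinite, with any number of cusps, and let $\chi$ be unitary. Put $k(\Gamma,\chi)=\sum_c\dim V^{\Gamma_c}$, where $\Gamma_c$ is the stabilizer of $c$. Then M\"uller's relative determinant, with Dirichlet condition at height $Y$ as in \cite{Fri}, is $(Y^s\sqrt s)^{k(\Gamma,\chi)}$ times the determinant of Theorem~\ref{thmB}.
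\end{cor*}

For one cusp this is the main theorem of \cite{Fri}, with four amendments to the constants in its arXiv version. The term $\log\Gamma(s+1)$ has a minus sign, the coefficient of $\log s$ is $\frac12(k(\Gamma,\chi)+l_c/\nu_c)$, the constant term is $(l_c/\nu_c)\log\sqrt{2\pi}$, and the numbers $L(\Lambda_\infty,\psi)$ carry a factor $\I\tau_c/2\pi$.

Our last result shows that the hypotheses of Theorem~\ref{thmB} are the weakest possible, and that the counterterms are needed.

\begin{mainthm}\label{thmC}
\emph{(1)} Let $\Gamma\subset\PSL(2,\CC)$ be any finitely generated non-elementary discrete group, and $\chi\ne0$ any finite-dimensional representation. The product $Z(s,\Gamma,\chi)$ converges absolutely for some $s$ if and only if $\Gamma$ is geometrically finite and $\chi$ has non-expanding cusp monodromy.

\emph{(2)} There is a geometrically finite hyperbolic four-manifold for which, with $\chi=1$, the function $\FP_{w=0}I(w,v,t)$ has no meromorphic continuation across $v=3/2$.
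\end{mainthm}

For Fuchsian groups the analogue of (1) is due to Fedosova and Pohl \cite{FP}. We do not continue either side of our formulas to all $s\in\CC$. Outside the Kleinian case we do not evaluate the remaining coefficients of $p$, which in general depend on $\rho$ and $h$.

\section{Regularized Determinants and Barnes Products}
In this section we record how $\DD$ acts on the functions that occur in the heat trace. Put
\[
g(x)=\frac{e^{-n^2t/4}}{\sqrt{4\pi t}}e^{-x^2/4t},\qquad \LL_j=\operatorname{span}\{e^{-n^2t/4}t^{-i-1/2}\mid 0\le2i\le j\},\qquad H_j=\sum_{i=1}^j\frac1i .
\]
For $x>0$, integers $j\ge0$, and $\alpha\ne0,-1,-2,\dots$, we have
\begin{equation}\label{eqD}
\begin{gathered}
\DD[g(x)]=-\frac{e^{-sx}}x,\qquad \DD[e^{-n^2t/4}t^\alpha]=-\Gamma(\alpha)s^{-2\alpha},\\
\DD[e^{-n^2t/4}t^{-j}]=\frac{(-s^2)^j}{j!}(2\log s-H_j).
\end{gathered}
\end{equation}
Thus $\DD$ maps $\LL_j$ onto the odd polynomials of degree at most $j+1$.

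Let $S(x)=\sum_{j\ge0}a_je^{-jx/2}$ converge for $x>0$ and be rational in $e^{-x/2}$, with Laurent series $\sum_it_ix^{-i}$ at $0$. The regularized product is defined by
\[
\log\BB_S(s)=-\frac\partial{\partial u}\Big|_{u=0}\sum_j a_j(s+\tfrac j2)^{-u}=-\frac\partial{\partial u}\Big|_{u=0}\frac1{\Gamma(u)}\int_0^\infty x^{u-1}e^{-sx}S(x)\,dx .
\]
We write $\FP\int_0^\infty dx$ for the constant term of $\int_\delta^\infty dx$, expanded in powers of $\delta$ and $\log\delta$. Euler's constant is $\gamma_0$.

\begin{lem}\label{lemBarnes}
There are universal constants $c_i$, with $c_1=-\gamma_0$ and $c_{2j}=(H_{2j}-\frac12H_j)/(2j)!$, such that
\[
\DD\Big[\FP\int_0^\infty g(x)S(x)\,dx\Big]=\log\BB_S(s)+\sum_{i\ge1}c_it_is^i .
\]
\end{lem}

\begin{proof}
Both sides are linear in $S$. For a bounded function that is $O(x)$ at $0$, both equal $-\int_0^\infty e^{-sx}S(x)\,dx/x$. It remains to treat $x^{-i}$ with $i\ge0$, for which the integral defining $\log\BB$ gives $(-s)^i(\log s-H_i)/i!$. We have
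\begin{align*}
\FP\int_0^\infty\frac{g(x)}{x^{2j}}\,dx&=\frac{(-1)^jj!}{2\,(2j)!}e^{-n^2t/4}t^{-j},\\
\FP\int_0^\infty\frac{g(x)}{x^{2j+1}}\,dx&=\frac{g(0)}{2\,j!\,(-4t)^j}(\log4t-\gamma_0+H_j).
\end{align*}
Apply \eqref{eqD}, differentiated in $\alpha$ for the second line. The terms in $\log s$ agree, and what is left is $c_is^i$. For $i=1$ use $\frac{\Gamma'}\Gamma(-\frac12)=2-\gamma_0-\log4$.
\end{proof}

\section{The Laplacian and its Heat Kernel}
\subsection{Notation}\label{ssNot}
An integral over the quotient by a group acting with finite kernel means the integral over a fundamental domain, divided by the order of the kernel.

\subsubsection{Cusps and weights}
Let $\Omega$ be the ordinary set of $\Gamma$. We use the following description of geometric finiteness \cite{Bow}. There are finitely many classes of parabolic fixed points $c$. For each there is a chart with $c=\infty$ and $\xi=(y,z)\in\RR^m\times\RR^k$, where $k\ge1$ is the rank, in which the stabilizer $\Gamma_c$ acts by
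\[
\gamma(y,z,r)=(A_\gamma y,\,B_\gamma z+b_\gamma,\,r),\qquad A_\gamma\in O(m),\quad B_\gamma\in O(k).
\]
The action on $\RR^k$ is proper and cocompact, so the $B_\gamma$ form a finite group. The cusp is \emph{rational} if the $A_\gamma$ do too. For $Y$ large, put $U_c=\{|y|^2+r^2>Y^2\}\subset\HH\cup\Omega$. The closure of $U_c$ meets the limit set only at $c$, and $\gamma U_c\cap U_{c'}=\emptyset$ unless $c=c'$ and $\gamma\in\Gamma_c$. The complement of the images of the $U_c$ in $\Gamma\backslash(\HH\cup\Omega)$ is compact.

We fix smooth, positive, $\Gamma$-invariant functions $\rho,h$ on $\HH$ with two properties. First, on $U_c$ we have
\begin{equation}\label{eqModel}
h=\sqrt{|y|^2+r^2},\qquad\rho=r/h
\end{equation}
(compare the compactification in \cite{GM}). Second, in any upper half-space chart, $h$ and $\rho/r$ extend across $\Omega$ to positive smooth functions that are even in $r$. A partition of unity gives such functions, after $Y$ is increased. For cofinite $\Gamma$ one can take $\rho=1$. By \eqref{eqModel} and compactness, $\log\rho$ and $\log h$ are Lipschitz for the hyperbolic metric.

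The group $\Gamma_c$ has a normal subgroup $\ZZ^k$ of finite index whose non-trivial elements are parabolic. On this subgroup $\chi$ is triangular, with unitary characters on the diagonal. Hence $\|\chi(\gamma)\|$ is polynomially bounded in $|b_\gamma|$ on $\Gamma_c$, and the semisimplification $\chi_c$ of $\chi|_{\Gamma_c}$ has relatively compact image. Let $\TT_c$ be the closure of $\{(A_\gamma,B_\gamma,\chi_c(\gamma))\mid\gamma\in\Gamma_c\}$. It is a compact group, to which we give the Haar probability measure.

\subsubsection{Elements of finite order}
Let $\gamma$ have finite order; the identity is included. Its fixed set $N\subset\HH$ is a hyperbolic space of dimension $f+1$, where $-1\le f\le n$. On the normal space $\gamma$ acts by $\gamma^\perp\in O(n-f)$. Let $C(\gamma)$ be the centralizer, $X_\gamma=C(\gamma)\backslash N$, and $e(\gamma)$ the orbifold Euler characteristic of $X_\gamma$. That is, $e(\gamma)$ is the Euler characteristic of $C'\backslash N$ divided by $[C(\gamma):C']$, for a torsion-free subgroup $C'$ of finite index. For $\gamma\in\Gamma_c$, let $C_c(\gamma)$ be the centralizer in $\Gamma_c$.

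Only finitely many elements have a fixed point in a given compact subset of $\HH\cup\Omega$, and an element with a fixed point in $U_c$ lies in $\Gamma_c$. So there are finitely many conjugacy classes of finite order. For the same reason $X_\gamma$, completed by its boundary points in $\Omega$, is the union of a compact set and finitely many \emph{cusp ends}. There is one cusp end $C_c(\gamma')\backslash(\operatorname{Fix}(\gamma')\cap U_c)$ for each $c$ and each conjugacy class $\{\gamma'\}$ of $\Gamma_c$ contained in the $\Gamma$-class of $\gamma$.

\subsubsection{The function $S$}
Throughout, $q$ and $x\ge0$ are related by $q=4\sinh^2(x/2)$, so that $dq/q=\coth(x/2)\,dx$. For an orthogonal matrix $A$, and for $\gamma$ of finite order, put
\[
D_A(q)=\det(e^{x/2}-e^{-x/2}A)=\det\big(q+(1-A)^T(1-A)\big)^{1/2},\qquad D_\gamma(q)=q^{f/2}D_{\gamma^\perp}(q).
\]
Each such $D$ is $q^{f/2}$ times a function analytic and positive at $q=0$; for $D_A$ we take $f=\dim\ker(1-A)$. If $f$ is odd, put $[1/D]_+=1/D$. If $f$ is even, $[1/D]_+$ is $1/D$ minus the terms $q^{-i}$, $i\ge0$, of its Laurent series. Define $S(x)=\coth(x/2)\Theta(q)$, where
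\begin{equation}\label{eqS}
\begin{split}
\Theta={}&\sum_{\{\gamma\}\text{ of finite order}}e(\gamma)\tr\chi(\gamma)\Big[\frac1{D_\gamma}\Big]_++\frac12\sum_cM_c\\
&+\sum_c\sum_{\substack{\{\gamma\}\subset\Gamma_c\\ \det(1-B_\gamma)\ne0}}\frac{\tr\chi(\gamma)}{|C_c(\gamma)|}\left(\frac1{2\det(1-B_\gamma)}\Big[\frac1{D_{A_\gamma}}\Big]_+-\Big[\frac1{D_\gamma}\Big]_+\right),\\
M_c(q)={}&\int_{\{(A,B,U)\in\TT_c\,\mid\,\det(1-B)=0\}}\frac{\tr U}{D_A(q)} .
\end{split}
\end{equation}
The indicator of $\det(1-B)=0$ is a linear combination of characters of a finite group. By Molien's formula, $e^{mx/2}M_c$ is therefore a linear combination of Hilbert series, in $e^{-x}$, of modules of covariants of $\TT_c$. These modules are finitely generated, so $S$ is rational in $e^{-x/2}$. Since $D_A\ge q^{m/2}$ for $A\in O(m)$, the pole of $S$ at $0$ has order at most $n+1$. For even $n$ the order is at most $n$, because the identity contributes $[q^{-n/2}]_+=0$.

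We abbreviate $\langle F\rangle=\FP\int_0^\infty g(x)F(q)\coth(x/2)\,dx$.

\subsection{The Poincar\'e Series for the Heat Kernel}
Define $Q(q)=g(x)$. It is a Schwartz function on $[0,\infty)$. Its Weyl integrals
\[
Q_a(q)=\frac{\pi^{a/2}}{\Gamma(a/2)}\int_0^\infty Q(q+q')\,q'^{\,a/2-1}dq'
\]
extend to an entire family of Schwartz functions. They satisfy $(Q_a)_b=Q_{a+b}$ and
\begin{equation}\label{eqWeyl}
\int_{\RR^j}Q_a(q+|\eta|^2)\,d\eta=Q_{a+j}(q),\qquad Q_{-2i}(0)=(-\pi)^{-i}Q^{(i)}(0)\in\LL_{2i}.
\end{equation}
The Abel transform of the heat kernel of $\HH$ is $g$. This means that the heat kernel is $\kappa(q(P,P'))$, where $\kappa=Q_{-n}>0$ and $q(P,P')=|P-P'|^2/rr'=4\sinh^2(d(P,P')/2)$. The twisted heat kernel is
\[
K(P,P',t)=\sum_{\gamma\in\Gamma}\chi(\gamma)\,\kappa(q(P,\gamma P')).
\]
It converges by the next lemma, which for Fuchsian groups is in \cite{FP}.

The convex hull of the limit set, with all translates of the $U_c$ removed, is $\Gamma\mathcal K$ for a compact set $\mathcal K\subset\HH$. Fix $o\in\mathcal K$.

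\begin{lem}\label{lemGrowth}
There are $C,\sigma\ge0$ with $\|\chi(\gamma)\|\le Ce^{\sigma d(o,\gamma o)}$ for all $\gamma\in\Gamma$. Hence the spectral radius of $\chi(\gamma)$ is at most $e^{\sigma\ell(\gamma)}$, where $\ell(\gamma)$ is the translation length.
\end{lem}

\begin{proof}
The bound holds on each $\Gamma_c$, since there $d(o,\gamma o)\ge2\log|b_\gamma|-O(1)$. For general $\gamma$, start at $P_0=o$ and move along the segment $[o,\gamma o]$. Let $P_{i+1}$ be the first point of $\Gamma\mathcal K$ at distance at least one beyond $P_i$, or the endpoint if there is none. There are at most $d(o,\gamma o)+1$ steps. Choose $\gamma_i$ with $P_i\in\gamma_i\mathcal K$, the first being $1$ and the last $\gamma$.

Each step is a segment of length at most one followed by at most one passage through a translate of some $U_c$. The intersection of $\partial U_c$ with the convex hull is compact modulo $\Gamma_c$. So $\gamma_i^{-1}\gamma_{i+1}$ lies in $F$ or in some $F\Gamma_cF$, where $F$ is a fixed finite set. Hence $\|\chi(\gamma_i^{-1}\gamma_{i+1})\|\le C'e^{C'd(P_i,P_{i+1})}$. Multiply these bounds. For the last assertion, apply the result to the powers of $\gamma$.
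\end{proof}

\subsection{An Integral Identity}
\begin{lem}\label{lemKey}
\emph{(1)} For $A\in O(j)$, $b\in\CC$ and $\R a>j$,
\[
\int_{\RR^j}(1+|\eta|^2)^{-a/2}Q_{a+b-j}(|(1-A)\eta|^2)\,d\eta=\frac{\pi^{a/2}}{\Gamma(a/2)}\int_0^\infty\frac{Q_b(q)}{D_A(q)}q^{a/2-1}dq .
\]
\emph{(2)} Let $D$ be $D_A$ or $D_\gamma$, with its exponent $f$. The function
\[
\MM_D(w)=\int_0^\infty\frac{Q_{-w}(q)}{D(q)}q^{w/2-1}dq
\]
continues meromorphically. It is the sum of an $\LL_f$-valued meromorphic function and a function holomorphic at $w=0$ with value $\langle[1/D]_+\rangle$. If $f=0$, the first summand is $\pi^{-w/2}\Gamma(w/2)g(0)/D(0)$.
\end{lem}

\begin{proof}
(1) After rescaling the variable in the Weyl integral, the integrand on the left is
\[
\frac{\pi^{a/2}}{\Gamma(a/2)}\int_0^\infty Q_{b-j}\big(q+q|\eta|^2+|(1-A)\eta|^2\big)q^{a/2-1}dq .
\]
The quadratic form in $\eta$ has determinant $D_A(q)^2$. Integrate in $\eta$ using \eqref{eqWeyl}.

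(2) The continuation comes from expanding at $q=0$. If $f$ is odd there is no pole at $w=0$. The divergent terms of $\int_{x>\delta}$ are then odd in $\delta$, so the value is $\langle1/D\rangle$. If $f$ is even, the part $[1/D]_+=O(q)$ gives an integral that converges for $\R w>-2$. Each remaining term $q^{-i}$, with $0\le2i\le f$, gives $\pi^{i-w/2}\Gamma(\frac w2-i)Q_{-2i}(0)$.
\end{proof}

\section{The Regularized Trace}
This section is devoted to the proof of the following theorem. The loxodromic sum $\theta_{\rm lox}$ is defined in \eqref{eqLox}.

\begin{thm}\label{thmTrace}
\emph{(1)} The integral $I(w,v,t)$ converges absolutely for $\R w,\R v>n$, and continues meromorphically in $w$ to $\R w>-1$.

\emph{(2)} There is an $\LL_{n-1}$-valued holomorphic function $L(v)$, $\R v>n$, such that $\FP_{w=0}I-L(v)$ continues holomorphically to $\R v>0$ and equals $\theta_{-1}(t)/v+\theta(t)+o(1)$ as $v\downarrow0$.

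\emph{(3)} If all cusps are rational, then $\FP_{w=0}I$ is meromorphic for $\R v>-1$, and its finite part at $0$ is congruent to $\theta$ modulo $\LL_{n-1}$.

\emph{(4)} Modulo $\LL_{n-1}$, the difference $\theta-\theta_{\rm lox}-\langle\Theta\rangle$ is $0$ for odd $n$, and $\dim V\vol(X)\kappa(0)$ for even $n$.
\end{thm}

Membership in the finite-dimensional space $\LL_{n-1}$ survives analytic continuation and pointwise limits. So (2) determines $\theta$ modulo $\LL_{n-1}$, whatever the choice of $L$. This is our definition of $\theta$ when there is an irrational cusp. Otherwise we use \eqref{eqTheta}.

We split the Poincar\'e series into its loxodromic, parabolic and finite-order parts. The estimates below also hold with absolute values, which justifies the unfolding.

\subsection{Loxodromic Elements}
Let $a$ run through the oriented axes of loxodromic elements, modulo $\Gamma$. Let $\Gamma_a$ be the stabilizer of $a$, and $E_a$ the finite subgroup that fixes $a$ pointwise. Let $\Gamma_a^+$ be the set of elements that translate forward, and choose $T_a\in\Gamma_a^+$ of least translation length $\ell_a$. No axis lies in a translate of a $U_c$, so we may assume that $a$ meets $\mathcal K$. By orbit counting, there are $O(e^{nR})$ pairs $(a,\gamma)$ with $\gamma\in\Gamma_a^+$ and $\ell(\gamma)\le R$.

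Make $a$ vertical, so that $\gamma(\xi,r)=e^{\ell}(A_\gamma\xi,r)$ with $\ell=\ell(\gamma)$ and $A_\gamma\in O(n)$. With $\eta=\xi/r$ and $q_\ell=4\sinh^2(\ell/2)$,
\[
d\mu=d\eta\,d\log|P|,\qquad q(P,\gamma P)=q_\ell(1+|\eta|^2)+|(1-A_\gamma)\eta|^2 .
\]
By the Lipschitz property, $|\log\rho(P)|+|\log h(P)|\le C(1+\ell+\log(1+|\eta|))$. So $|\rho^wh^{-v}|$ is bounded by a power of $2+q(P,\gamma P)$. Since $\kappa$ decays rapidly, Lemma~\ref{lemGrowth} shows that the loxodromic part of $I$ is entire in $(w,v)$. By \eqref{eqWeyl}, its value at $(0,0)$ is
\begin{equation}\label{eqLox}
\theta_{\rm lox}(t)=\sum_a\frac{\ell_a}{|E_a|}\sum_{\gamma\in\Gamma_a^+}\frac{\tr\chi(\gamma)\,g(\ell(\gamma))}{D_{A_\gamma}(q_{\ell(\gamma)})}.
\end{equation}

\subsection{Parabolic Elements}\label{ssPar}
The parabolic elements of $\Gamma_c$ are those with no fixed point on $\RR^k$. For them $|\gamma z-z|$ is bounded below and $\tr\chi(\gamma)$ is bounded. The cusp $c$ contributes
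\[
\int_{\Gamma_c\backslash\HH}\rho^wh^{-v}\sum_{\gamma\in\Gamma_c\text{ parabolic}}\tr\chi(\gamma)\,\kappa\big(|(1-A_\gamma)\eta|^2+|\gamma z-z|^2/r^2\big)\,\frac{d\eta\,dz\,dr}{r^{k+1}},\qquad\eta=y/r .
\]
Outside $U_c$ the variables $y,r$ are bounded, the sum vanishes to infinite order as $r\to0$, and the weights are bounded by powers of $1/r$. So we may use \eqref{eqModel} on all of $\HH$. The error is entire in $(w,v)$ and vanishes at $(0,0)$.

The weight is now $r^{-v}(1+|\eta|^2)^{-(v+w)/2}$, and the $r$-integral of one term is
\[
\frac{\Gamma(\frac{k+v}2)}{2\pi^{(k+v)/2}}\,|\gamma z-z|^{-k-v}\,Q_{v-m}(|(1-A_\gamma)\eta|^2).
\]
Hence there is absolute convergence for $\R v>0$, $\R(v+w)>m$. Since $m\le n-1$, this includes $\R v>n$, $\R w>-1$. At $w=0$, Lemma~\ref{lemKey}(1) gives
\begin{equation}\label{eqJ}
J_c(v)=\frac12\int_0^\infty Q(q)\sum_{\gamma\text{ parabolic}}\lambda_v(\gamma)\frac{\tr\chi(\gamma)}{D_{A_\gamma}(q)}\,q^{v/2-1}dq,
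\end{equation}
where, with a fixed bounded fundamental domain,
\[
\lambda_v(\gamma)=\frac{\Gamma(\frac{k+v}2)}{\pi^{k/2}\Gamma(\frac v2)}\int_{\Gamma_c\backslash\RR^k}|\gamma z-z|^{-k-v}dz .
\]

\begin{lem}\label{lemEqui}
As $v\downarrow0$, the measures $\sum_{\gamma\ \mathrm{parabolic}}\lambda_v(\gamma)\delta_\gamma$ on $\TT_c$ converge weakly to the restriction of Haar measure to $\{\det(1-B)=0\}$.
\end{lem}

\begin{proof}
We have $\lambda_v(\gamma)=C_v|b_\gamma|^{-k-v}+O(v|b_\gamma|^{-k-1})$, where $C_v\sim v\vol(\Gamma_c\backslash\RR^k)/\vol(\mathbb S^{k-1})$. Consider the measure $\sum C_v|b_\gamma|^{-k-v}\delta_\gamma$, summed over all $\gamma\in\Gamma_c$ with $b_\gamma\ne0$. Counted with multiplicity, the $b_\gamma$ form finitely many translates of a lattice, of total density $1/\vol(\Gamma_c\backslash\RR^k)$. So the mass tends to one. Left multiplication by a fixed element changes $|b_\gamma|$ by a bounded amount, and so changes the measure by $O(v)$ in total variation. Every weak limit is thus invariant under a dense subgroup, and equals Haar measure.

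The set $\{\det(1-B)\ne0\}$ is open and closed, and it contains no parabolic element. A non-parabolic element of its complement has $b_\gamma$ in the image of $1-B_\gamma$, which is one of finitely many proper subspaces. These elements have total mass $O(v)$.
\end{proof}

Write $Q=\widetilde Q+\mathbf 1_{q<1}\sum_{2i\le m}Q^{(i)}(0)q^i/i!$. The Taylor terms contribute an $\LL_m$-valued function of $v$ to \eqref{eqJ}. Let $L(v)$ be the sum of these functions over the cusps. Since $D_A\ge q^{m/2}$ and $\widetilde Q(q)q^{-m/2-1}$ is integrable, the contribution of $\widetilde Q$ is holomorphic for $\R v>0$. For fixed $q>0$ the function $1/D_A(q)$ is continuous in $A$. By Lemma~\ref{lemEqui} and dominated convergence, the contribution of $\widetilde Q$ tends, as $v\downarrow0$, to
\begin{equation}\label{eqPar}
\frac12\int_0^\infty\widetilde Q(q)M_c(q)\frac{dq}q\equiv\frac12\langle M_c\rangle\pmod{\LL_m}.
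\end{equation}
No Diophantine condition on the rotations is needed.

If $c$ is rational, $\Gamma_c$ has a subgroup $\Lambda$ of translations of finite index. On a coset $\Lambda\gamma_1$ the matrices $A_\gamma,B_\gamma$ are constant, and $\tr\chi$ is a linear combination of unitary characters $\psi$ of $\Lambda$. Suppose the coset contains parabolic elements. Then the others correspond to vectors $\omega\in\Lambda$ in a proper affine subspace, and
\[
|\omega+\gamma_1z-z|^{-k-v}=|\omega|^{-k-v}+O(|\omega|^{-k-1-\R v}).
\]
So the Dirichlet series of the coset differs from a combination of Epstein zeta-functions $\sum_{\omega\ne0}\psi(\omega)|\omega|^{-k-v}$ by a function holomorphic for $\R v>-1$. The finitely many $q$-integrals are meromorphic as well. Thus $J_c$ and its counterterm are meromorphic for $\R v>-1$.

\subsection{Elements of Finite Order}\label{ssEll}
Fix $\gamma$ of finite order. In this subsection $\equiv$ denotes congruence modulo $\LL_f$. Describe $P\in\HH$ by its projection $P_0\in N$ and a normal vector $\zeta\in\RR^{n-f}$ of length $\sinh d(P,N)$. Then $d\mu=(1+|\zeta|^2)^{f/2}d\zeta\,d\mu_N$ and $q(P,\gamma P)=|(1-\gamma^\perp)\zeta|^2$. Put
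\begin{gather*}
\alpha=\log\frac{\rho(P)\sqrt{1+|\zeta|^2}}{\rho(P_0)},\qquad\beta=\log\frac{h(P_0)}{h(P)},\\
dm_w(\zeta)=(1+|\zeta|^2)^{(f-w)/2}\kappa(|(1-\gamma^\perp)\zeta|^2)\,d\zeta .
\end{gather*}
The class of $\gamma$ contributes $\tr\chi(\gamma)$ times
\[
I_\gamma(w,v)=\int_{X_\gamma}\rho^wh^{-v}\int e^{w\alpha+v\beta}\,dm_w\,d\mu_N .
\]
By the Lipschitz property, the inner integral is entire in $(w,v)$ and bounded in $P_0$. We compare $I_\gamma$ with the product of
\begin{equation}\label{eqO}
\VV(w)=\FP_{v=0}\int_{X_\gamma}\rho^wh^{-v}d\mu_N\quad\text{and}\quad \mathcal O(w)=\int dm_w=\frac{\pi^{(w-f)/2}}{\Gamma(\frac{w-f}2)}\MM_{D_\gamma}(w).
\end{equation}
The last equality is Lemma~\ref{lemKey}(1) with $a=w-f$ and $b=-w$. Write $\hat\zeta=\zeta/\sqrt{1+|\zeta|^2}$.

\begin{lem}\label{lemRes}
Let $\varphi$ be smooth and compactly supported, possibly depending holomorphically on $w$ and on further parameters, but not on $t$. Then
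\[
\int_0^\infty r^{w-f-1}\int\varphi(r^2,r\hat\zeta)\,dm_w\,dr
\]
converges for $\R w>f$ and is meromorphic in $w$. At $w=0$ it has at most a simple pole, with residue in $\LL_f$.
\end{lem}

\begin{proof}
Expand in $r$. The residue is the $dm_0$-integral of the coefficient of $r^f$. This coefficient is a combination of monomials $\hat\zeta^J$ with $|J|\le f$ and $f-|J|$ even. If $f$ is odd, the integral vanishes by symmetry. If $f$ is even, $(1+|\zeta|^2)^{f/2}\hat\zeta^J$ is an even polynomial of degree at most $f$. A monomial of degree $2i\le f$, integrated against $\kappa(|(1-\gamma^\perp)\zeta|^2)$, gives a multiple of $Q_{2i-f}(0)\in\LL_f$.
\end{proof}

We cut off each cusp end by a smooth function $\varphi(h)$ that vanishes for $h\le2Y$ and equals one for large $h$. On the remaining compact part we use a partition of unity that is even at the conformal boundary.

\subsubsection{The compact part}
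Near a boundary point, choose a chart in which $N$ is vertical. If $P_0=(\xi,0,r)$, then $P=(\xi,r\hat\zeta,(r^2-|r\hat\zeta|^2)^{1/2})$. By evenness, $\rho(P_0)/r$, $h(P_0)$, $\alpha$ and $\beta$ are smooth functions of $(\xi,r^2,r\hat\zeta)$, and $\alpha=0$ at $r=0$. By Lemma~\ref{lemRes}, the compact part is meromorphic in $w$ and entire in $v$. Put $v=0$. Since $e^{w\alpha}-1$ is divisible by $w$, replacing $e^{w\alpha}$ by $1$ changes the finite part by a residue, which lies in $\LL_f$. What remains is the compact part of $\VV(w)\mathcal O(w)$.

\subsubsection{The cusp ends}
We may assume that $\gamma\in\Gamma_c$ fixes $z=0$. Put $f'=\dim\ker(1-A_\gamma)$ and $k'=\dim\ker(1-B_\gamma)$, so that $f=f'+k'$. Let $\hat\zeta_z$ be the component of $\hat\zeta$ in $\RR^k$. If $P\in U_c$, then \eqref{eqModel} gives
\[
\alpha=\beta=-\tfrac12\log(1-|\rho\hat\zeta_z|^2),\qquad\rho=\rho(P_0).
\]
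If $h(P_0)\ge2Y$ and $P\notin U_c$, then $\rho(P_0)\ge\frac12$ and $\sqrt{1+|\zeta|^2}\ge h(P_0)/Y$. So using this formula for all $\zeta$ makes an error that is entire and vanishes at $(0,0)$.

On $N$ put $\eta=y/r\in\RR^{f'}$. Then $\rho=(1+|\eta|^2)^{-1/2}$ and $d\mu_N=(\rho h)^{-k'}d\eta\,dz\,dh/h$. The end contributes
\begin{gather*}
\vol(C_c(\gamma)\backslash\RR^{k'})\;\Xi(w,w+v)\int_0^\infty\varphi(h)h^{-v-k'-1}dh,\\
\text{where}\quad\Xi(w,u)=\int_{\RR^{f'}}\rho^{w-k'}\int e^{u\beta}dm_w\,d\eta=\sum_{i\ge0}u^i\,\Xi_i(w).
\end{gather*}
If $f'=0$, then $\Xi$ is entire. If $f'>0$, then $\rho^{-k'}d\eta$ is a constant times $\rho^{-f-1}(1-\rho^2)^{f'/2-1}d\rho$ on radial functions, so Lemma~\ref{lemRes} applies near $\rho=0$. In both cases $\FP_{w=0}\Xi(w,w+v)$ is entire in $v$ and congruent to $\sum_i v^i\FP_{w=0}\Xi_i$.

The term $\Xi_0$ gives the share of this end in $\VV(w)\mathcal O(w)$. The $h$-integral is holomorphic for $\R v>-1$ if $k'>0$, and it is $1/v$ plus an entire function if $k'=0$. We conclude that $I_\gamma$ converges for $\R w>f$, $\R v>0$, and that $\FP_{w=0}I_\gamma$ is holomorphic for $\R v>-1$ except for a simple pole at $0$. Moreover
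\begin{equation}\label{eqEll}
\FP_{v=0}\FP_{w=0}I_\gamma\equiv\FP_{w=0}\big(\VV(w)\mathcal O(w)\big)+\sum_{\text{cusp ends with }k'=0}\frac{\FP_{w=0}\Xi_1}{|C_c(\gamma)|}.
\end{equation}

Suppose that $k'=0$. Then $h(P_0)=|P|$, and $\Xi$ is an integral over the hemisphere $|P|=1$. Use on it the coordinate $\vartheta=(\vartheta_y,\vartheta_z)=\xi/r\in\RR^n$, for which $d\mu=d\vartheta\,d\log|P|$. By Lemma~\ref{lemKey}(1), after integrating out $\vartheta_z$ in the second line,
\begin{align*}
\Xi(w,0)&=\int_{\RR^n}(1+|\vartheta|^2)^{-w/2}\kappa(|\vartheta-\gamma\vartheta|^2)\,d\vartheta=\frac{\pi^{w/2}}{\Gamma(w/2)}\MM_{D_\gamma}(w),\\
\Xi(w,w)&=\int_{\RR^n}(1+|\vartheta_y|^2)^{-w/2}\kappa(|\vartheta-\gamma\vartheta|^2)\,d\vartheta=\frac{\pi^{w/2}}{\Gamma(w/2)}\frac{\MM_{D_{A_\gamma}}(w)}{\det(1-B_\gamma)}.
\end{align*}
The coefficient of $w$ in $\Xi(w,w)-\Xi(w,0)$ is the finite part of $\Xi_1$ plus the residue of $\Xi_2$. So Lemma~\ref{lemKey}(2) gives
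\begin{equation}\label{eqXi}
\FP_{w=0}\Xi_1\equiv\frac12\Big\langle\frac{[1/D_{A_\gamma}]_+}{\det(1-B_\gamma)}-[1/D_\gamma]_+\Big\rangle .
\end{equation}

\subsubsection{The volume factor}
The next lemma is proved in Appendix~\ref{appGB}.

\begin{lem}\label{lemGB}
Put $\VV_f(w)=\pi^{(f+1)/2}\Gamma(\frac{w-f}2)/\Gamma(\frac{w+1}2)$. Then $\VV/\VV_f$ is holomorphic at $w=0$, with value
\[
e'(\gamma)=e(\gamma)-\frac12\sum_{\text{\rm cusp ends with }k'=0}\frac1{|C_c(\gamma)|}.
\]
\end{lem}

By \eqref{eqO}, $\VV_f(w)\mathcal O(w)=\pi^{(w+1)/2}\Gamma(\frac{w+1}2)^{-1}\MM_{D_\gamma}(w)$. So the first term of \eqref{eqEll} is congruent to $e'(\gamma)\langle[1/D_\gamma]_+\rangle$.

Now sum over the classes $\{\gamma\}$. Each conjugacy class of $\Gamma_c$ with $\det(1-B_\gamma)\ne0$ occurs exactly once as an end with $k'=0$. Together with \eqref{eqXi} and \eqref{eqPar}, this gives $\langle\Theta\rangle$. All the congruences hold modulo $\LL_{n-1}$, except the one for the identity when $n$ is even. The identity contributes exactly $\dim V\vol(X)\kappa(0)$. This completes the proof of Theorem~\ref{thmTrace}.

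\section{The Selberg Zeta-Function and the Determinant Formula}
\subsection{The Euler Product}\label{ssZeta}
The group $\Gamma_a$ acts on $V\otimes\Sym^j\CC^n$ by $\chi(\gamma)\otimes\Sym^jA_\gamma$. Define
\[
Z(s,\Gamma,\chi)=\prod_a\prod_{j\ge0}\det\Big(1-e^{-(s+n/2+j)\ell_a}\,T_a\ \Big|\ (V\otimes\Sym^j\CC^n)^{E_a}\Big).
\]
For Kleinian groups, triangularizing the action of the abelian group $\Gamma_a$ gives the product used in \cite{Fri}. Absolute convergence refers to the product over all eigenvalues. By Lemma~\ref{lemGrowth} and orbit counting, it holds for $\R s>n/2+\sigma$, where $\sigma=0$ for unitary $\chi$. Average over $E_a$, and use $\sum_je^{-(n/2+j)\ell}\tr\Sym^jA=1/D_A(q_\ell)$ and \eqref{eqD}. For $s>n/2+\sigma$ we get
\begin{equation}\label{eqLogZ}
\log Z(s,\Gamma,\chi)=-\sum_a\frac{\ell_a}{|E_a|}\sum_{\gamma\in\Gamma_a^+}\frac{\tr\chi(\gamma)\,e^{-s\ell(\gamma)}}{\ell(\gamma)D_{A_\gamma}(q_{\ell(\gamma)})}=\DD[\theta_{\rm lox}](s).
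\end{equation}

\subsection{Evaluation of the Determinant}
\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply $\DD$ to Theorem~\ref{thmTrace}(4), using \eqref{eqLogZ}, Lemma~\ref{lemBarnes} and \eqref{eqD}. For even $n$ we have $t_{n+1}=0$, and $\kappa(0)$ is $e^{-n^2t/4}(4\pi t)^{-(n+1)/2}$ modulo $\LL_{n-1}$. This gives the coefficient of $s^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
All cusps are rational, and we compute each term exactly. The identity gives $\dim V\vol(X)$ times $\DD[e^{-t}(4\pi t)^{-3/2}]=-s^3/6\pi$. We also use $\DD[g(0)]=s$.

The parabolic elements of $\Gamma_c$ are the non-zero translations. Put $E(u)=\sum_{\omega\in\Lambda_c\setminus0}\tr\chi(\omega)|\omega|^{-u}$, and let $|\Lambda_c|$ be the covolume of $\Lambda_c$ in $\RR^k$. Then \eqref{eqJ} reads
\[
J_c(v)=\frac{|\Lambda_c|}{\nu_c}E(k+v)\,\frac{\Gamma(\frac{k+v}2)}{2\pi^{k/2}\Gamma(\frac v2)}\int_0^\infty Q(q)\,q^{(v-m)/2-1}dq .
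\]

\emph{Rank one.} Here $|\Lambda_c|E(1+v)=2l_c/v+O(1)$, so $J_c(0)=\frac{l_c}{2\nu_c}\langle q^{-1/2}\rangle$. The function
\[
q^{-1/2}\coth(x/2)=\sum_{j\ge0}(2j+1)e^{-(j+1/2)x}
\]
is $2x^{-2}+O(1)$ at $0$. The regularized product $\prod_{j\ge0}(z+j)^{j+1}$ equals $G(z)(2\pi)^{(1-z)/2}e^{-\zeta'(-1)}$ \cite{Vor}. Taking $z=s+\frac12$ and $z=s+\frac32$, Lemma~\ref{lemBarnes} gives $\DD[\langle q^{-1/2}\rangle]=\log\mathcal G(s)$.

\emph{Rank two.} Integration by parts gives
\[
\frac v2\int_0^\infty Q(q)q^{v/2-1}dq=-\int_0^\infty g'(x)\big(2\sinh\tfrac x2\big)^vdx=g(0)+v\langle\tfrac12\rangle+O(v^2).
\]
Kronecker's two limit formulas \cite[Chapter 20]{Lang} give
\[
\frac{\I\tau_c}{2\pi}E(2+v)=l_c\Big(\frac1v+\gamma_0-\log\big(2\I\tau_c\,|\eta(\tau_c)|^2\big)\Big)-\sum_{\psi\ne1}\log|g_\psi|+O(v).
\]
The product of these two expressions is $\nu_cJ_c(v)$. Since $\frac12\coth\frac x2=\frac12+\sum_{j\ge1}e^{-jx}$, Lemma~\ref{lemBarnes} and Lerch's formula give
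\[
\DD[\langle\tfrac12\rangle]=\log\frac{\sqrt{2\pi s}}{\Gamma(s+1)}-\gamma_0s .
\]
Euler's constant cancels, and we obtain the second line of the theorem.

\emph{Elliptic elements.} Here $f=0$. The residues discarded in \S\ref{ssEll} all vanish, because $\alpha=0$ at $r=0$ and $\Xi$ is entire. With the last sentence of Lemma~\ref{lemKey}, this shows that \eqref{eqEll} and \eqref{eqXi} are equalities. Put $d_\gamma=4\sin^2(\phi_\gamma/2)$, so that $D_\gamma=q+d_\gamma$, and put
\[
F_\phi=\frac12\int_0^\infty\frac{g(x)\sinh x}{\cosh x-\cos\phi}\,dx .
\]
Then $\frac12\langle[1/D_\gamma]_+\rangle=-F_{\phi_\gamma}/d_\gamma$, and
\[
\VV(w)=\frac{\epsilon_0}{\nu_\gamma w}+\vol(X_\gamma)+O(w),\qquad\mathcal O(w)=\frac{g(0)-wF_{\phi_\gamma}}{d_\gamma}+O(w^2).
\]
Every cusp end has $k'=0$ and $|C_c(\gamma)|=\nu_\gamma$. In rank two, \eqref{eqXi} is $F_{\phi_\gamma}/d_\gamma$. In rank one $A_\gamma=B_\gamma=-1$ and $d_\gamma=4$, and there is the further term
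\[
\tfrac14\big\langle(q+4)^{-1/2}-\tfrac12\big\rangle=-\tfrac18\int_0^\infty g(x)\tanh(x/4)\,dx .
\]
Finally,
\[
\DD[F_\phi]=-\frac12\int_0^\infty\frac{e^{-sx}\sinh x}{x(\cosh x-\cos\phi)}\,dx=\Phi_\phi(s).
\]
Indeed, both sides have derivative $-\frac1{2s}+\sum_{j\ge0}\frac{\cos j\phi}{s+j}$. Both tend to $0$ as $s\to\infty$, by Stirling's formula and $\sum_{j<\nu}j\cos j\phi=-\nu/2$. The same integral, with $\phi=\pi$ and $x$ rescaled, shows that the further term contributes $-\frac14\Phi_\pi(2s)$. This gives the third line.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $\rho=1$. Let $\Delta_0$ be the Dirichlet operator on the constant terms above height $Y$, and $\mathfrak p_0$ the projection onto them. The operator $e^{-t\Delta}-e^{-t\Delta_0}\mathfrak p_0$ is of trace class by \cite[\S3.4]{Fri}; the kernel estimates used there apply to each cusp separately. As $v\downarrow0$, multiplication by $h^{-v/2}$ tends strongly to the identity. So the trace is the limit of
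\[
I(0,v,t)-k(\Gamma,\chi)\,g(0)\int_Y^\infty\big(1-e^{-\log^2(r/Y)/t}\big)r^{-v-1}dr,
\]
which is $\theta(t)+k(\Gamma,\chi)(g(0)\log Y+e^{-t}/4)$. Apply \eqref{eqD}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Sufficiency was shown in \S\ref{ssZeta}. Suppose that the product converges absolutely. The cyclic groups $E_a$ have bounded order, by Selberg's lemma, and every character of $E_a$ occurs in some $\Sym^j\CC^2$ with $j<|E_a|$. Writing $\varrho$ for the spectral radius, we get $\sum_a\varrho(\chi(T_a))e^{-C\ell_a}<\infty$ for some $C$. Reversing the orientation inverts $T_a$, and $\varrho(\chi(T_a))\varrho(\chi(T_a^{-1}))\ge1$. So only finitely many $\ell_a$ lie below any bound. The same then holds for subgroups of finite index.

Canary and Leininger \cite[Theorem 1]{CL} prove that a finitely generated torsion-free Kleinian group with a discrete set of translation lengths is geometrically finite, or else contains, with index at most two, the fiber group of a finite-volume manifold that fibers over the circle. In the second case the deck transformations produce infinitely many closed geodesics of one length. Hence $\Gamma$ is geometrically finite.

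The convergence of the sum also gives $\varrho(\chi(\gamma))\le e^{C'\ell(\gamma)}$ for all loxodromic $\gamma$. We now adapt an idea of \cite{FP}. Suppose that $\delta\in\Gamma$ is parabolic and that $\chi(\delta)$ has an eigenvalue off the unit circle. Inverting $\delta$ if necessary, we may take its modulus greater than one. Let $\Pi$ be its spectral projection. If $\gamma$ moves the fixed point of $\delta$, then $\gamma\delta^j$ is loxodromic for large $j$, of length $O(\log j)$. So the exponential polynomial $j\mapsto\tr(\chi(\gamma)\chi(\delta)^j)$ is polynomially bounded, which forces $\tr(\chi(\gamma)\Pi)=0$. This applies to all positive powers of a loxodromic $T$. By Cayley--Hamilton, the identity is a linear combination of the positive powers of $\chi(T)$. Hence $\tr\Pi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Choose an irrational $\alpha$ whose continued fraction denominators satisfy $N_{i+1}\asymp N_i^5/i^4$. Let $\Gamma$ be generated by the screw motion $(y,z)\mapsto(e^{2\pi i\alpha}y,z+1)$ of $\CC\times\RR$ and by a Schottky pairing of two disjoint closed balls in the slab $0<z<1$. This group is torsion-free and geometrically finite, with one cusp $c$.

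We have seen that $\FP_{w=0}I-J_c(v)$ is holomorphic for $\R v>0$. Moreover $J_c(v)$ is the integral of $h^{-v}$ against a positive measure, and the part where $h\le1$ is entire. By Landau's theorem, its abscissa of convergence is a singular point. By positivity, \eqref{eqJ} holds for all real $v>0$, with $D_{A_\gamma}=q+4\sin^2(\pi j\alpha)$ for the $j$-th power of the screw motion. So for $0<v<2$,
\[
J_c(v)\asymp\sum_{j\ge1}j^{-1-v}\|j\alpha\|^{v-2},
\]
where $\|\cdot\|$ is the distance to the nearest integer. For $v<3/2$ the terms with $j=N_i$ are unbounded, since $\|N_i\alpha\|\asymp1/N_{i+1}$.

For $v=3/2$, the terms with $\|j\alpha\|\ge1/2j$ are $O(j^{-2})$. By Legendre's theorem, the other terms have $j=bN_i$ and $\|j\alpha\|=b\|N_i\alpha\|$. They are $O(b^{-3}i^{-2})$, so the series converges. Thus $3/2$ is a singular point at which $J_c(v)$ stays bounded as $v\downarrow3/2$. It is therefore not a pole.
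\end{proof}

\appendix
\section{Proof of Lemma~\ref{lemGB}}\label{appGB}
For convex cocompact manifolds of even dimension the lemma is Epstein's theorem \cite[Appendix A]{PP}; see also \cite{Alb}. We need to include torsion, cusps and odd dimensions. Note that $\VV_f$ is the function $\VV$ for hyperbolic space of dimension $f+1$ itself, with $\rho=1/\cosh d(o,\cdot)$ and $h=1$. The case $f=-1$ is immediate.

Let $f\ge1$ be odd. By evenness, $\VV$ is holomorphic at $0$. The metric $\rho^2ds^2$ extends smoothly to the double of $X_\gamma$ across its conformal boundary. On a doubled cusp end, with $\tau=\log h$, it is the product of $d\tau^2+e^{-2\tau}|dz|^2$ and the round metric of $\mathbb S^{f'}$. Let $\mathcal E$ and $\overline{\mathcal E}$ be the Euler densities of $ds^2$ and $\rho^2ds^2$.

Apply the Chern--Gauss--Bonnet theorem to the part $h\le R$ of the double, passing to a finite manifold cover. The boundary term vanishes on the ends with $k'=0$, which are cylinders. On the other ends it is $O(R^{-k'})$. The Euler characteristic of this part is $2e(\gamma)$ minus that of the truncated conformal boundary. The latter has odd dimension, so its Euler characteristic is half that of its own boundary. That boundary is the union of the spaces $C_c(\gamma)\backslash(\mathbb S^{f'-1}\times\RR^{k'})$, whose Euler characteristic is $0$ if $k'>0$ and $2/|C_c(\gamma)|$ if $k'=0$. Letting $R\to\infty$, we find
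\[
\int_{X_\gamma}\overline{\mathcal E}=e'(\gamma).
\]

Let $d\bar\mu$ be the volume form of $\rho^2ds^2$. By Chern's transgression formula, $\mathcal E-\overline{\mathcal E}=(\operatorname{div}W)\,d\bar\mu$. The vector field $W$ is a universal polynomial in the curvature of $\rho^2ds^2$ and the covariant derivatives of $\log\rho$. For large $\R w$ and $\R v$,
\[
\int_{X_\gamma}\rho^wh^{-v}(\mathcal E-\overline{\mathcal E})=-w\int_{X_\gamma}\rho^wh^{-v}W(\log\rho)\,d\bar\mu+v\int_{X_\gamma}\rho^wh^{-v}W(\log h)\,d\bar\mu .
\]
The functions $W(\log\rho)$ and $W(\log h)$ are even on the double, with poles of finite order at $\rho=0$. So both integrals are holomorphic at $w=0$, and the first term vanishes there. On a cusp end these functions depend only on $\rho$, by homogeneity. Hence the second integral can have a pole at $v=0$ only from an end with $k'=0$. On such an end the local isometries $\tau\mapsto\text{const}-\tau$ show that $W(\log h)=0$. So the right side vanishes at $w=v=0$.

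Now $\mathcal E=c_f\,d\mu_N$ for a constant $c_f$, so $c_f\VV(0)=e'(\gamma)$. The same argument for hyperbolic space gives $c_f\VV_f(0)=1$. This proves the lemma for odd $f$.

Let $f$ be even. Embed $N$ as a hyperplane in a hyperbolic space $N'$, with normal coordinate $\zeta\in\RR$ as in \S\ref{ssEll}, and let $C(\gamma)$ act trivially on $\zeta$. Extend the weights by $\rho(P_0)/\sqrt{1+\zeta^2}$ and $h(P_0)$. By the coordinate formulas of \S\ref{ssEll}, they are again even in the required sense, and of the form \eqref{eqModel} on the cusp ends. The Euler characteristic, the numbers $k'$ and the groups $C_c(\gamma)$ are unchanged. Passing to $N'$ multiplies both $\VV$ and $\VV_f$ by $\int_\RR(1+\zeta^2)^{(f-w)/2}d\zeta$. So the odd case, applied to $C(\gamma)\backslash N'$, completes the proof. \qed

\begin{thebibliography}{GMR}
\bibitem[Alb]{Alb} P. Albin, \emph{Renormalizing curvature integrals on Poincar\'e--Einstein manifolds}, Adv. Math. \textbf{221} (2009).
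\bibitem[BJP]{BJP} D. Borthwick, C. Judge, and P. Perry, \emph{Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces}, Comment. Math. Helv. \textbf{80} (2005).
\bibitem[Bow]{Bow} B. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993).
\bibitem[BO]{BO} U. Bunke and M. Olbrich, \emph{Selberg zeta and theta functions}, Akademie Verlag, 1995.
\bibitem[CL]{CL} R. Canary and C. Leininger, \emph{Kleinian groups with discrete length spectrum}, Bull. London Math. Soc. \textbf{39} (2007); arXiv:math/0509517.
\bibitem[DP]{DP} E. D'Hoker and D. H. Phong, \emph{On determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. \textbf{104} (1986).
\bibitem[DoP]{DoP} M. Doll and A. Pohl, \emph{The divisor of the twisted Selberg zeta function}, arXiv:2607.14981.
\bibitem[Efr]{Efr} I. Efrat, \emph{Determinants of Laplacians on surfaces of finite volume}, Comm. Math. Phys. \textbf{119} (1988); erratum \textbf{138} (1991).
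\bibitem[Fed]{Fed} K. Fedosova, \emph{Analytic torsion of finite volume hyperbolic orbifolds}, arXiv:1601.07873.
\bibitem[FP]{FP} K. Fedosova and A. Pohl, \emph{Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy}, Selecta Math. \textbf{26} (2020); arXiv:1709.00760.
\bibitem[Fri]{Fri} J. S. Friedman, \emph{Regularized determinants of the Laplacian for cofinite Kleinian groups with finite-dimensional unitary representations}, arXiv:math/0605288.
\bibitem[Gui]{Gui} C. Guillarmou, \emph{Generalized Krein formula, determinants, and Selberg zeta function in even dimension}, Amer. J. Math. \textbf{131} (2009).
\bibitem[GM]{GM} C. Guillarmou and R. Mazzeo, \emph{Resolvent of the Laplacian on geometrically finite hyperbolic manifolds}, Invent. Math. \textbf{187} (2012).
\bibitem[GMR]{GMR} C. Guillarmou, S. Moroianu, and F. Rochon, \emph{Renormalized volume on the Teichm\"uller space of punctured surfaces}, Ann. Sc. Norm. Super. Pisa \textbf{17} (2017).
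\bibitem[JSS]{JSS} J. Jorgenson, L. Smajlovi\'c, and P. Spilioti, \emph{Determinants of twisted Laplacians and the twisted Selberg zeta function}, arXiv:2512.16681.
\bibitem[Lan]{Lang} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.
\bibitem[Lee]{Lee} H. Lee, \emph{Regularized Ray--Singer analytic torsion on odd dimensional convex-cocompact hyperbolic manifolds}, arXiv:2611.20716.
\bibitem[Mel]{Mel} R. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.
\bibitem[M\"ul]{Mul} W. M\"uller, \emph{Relative zeta functions, relative determinants and scattering theory}, Comm. Math. Phys. \textbf{192} (1998).
\bibitem[Par]{Park} J. Park, \emph{Eta invariants and regularized determinants for odd dimensional hyperbolic manifolds with cusps}, Amer. J. Math. \textbf{127} (2005).
\bibitem[PP]{PP} S. J. Patterson and P. Perry, \emph{The divisor of Selberg's zeta function for Kleinian groups}, with an appendix by C. Epstein, Duke Math. J. \textbf{106} (2001).
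\bibitem[Pfa]{Pfa} J. Pfaff, \emph{Analytic torsion versus Reidemeister torsion on hyperbolic 3-manifolds with cusps}, Math. Z. \textbf{277} (2014).
\bibitem[Sar]{Sar} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987).
\bibitem[Spi]{Spi} P. Spilioti, \emph{Functional equations of Selberg and Ruelle zeta functions for non-unitary twists}, arXiv:1507.05947.
\bibitem[Teo]{Teo} L.-P. Teo, \emph{Resolvent trace formula and determinants of $n$ Laplacians on orbifold Riemann surfaces}, arXiv:2104.00895.
\bibitem[Vor]{Vor} A. Voros, \emph{Spectral functions, special functions and the Selberg zeta function}, Comm. Math. Phys. \textbf{110} (1987).
\end{thebibliography}
\end{document}
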